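# The degrees of finitely determined homogeneous map germs

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $n$ we determine the degrees $(d_1,\dots,d_n)$ of the finitely $\mathcal A$-determined homogeneous germs $(\mathbb C^n,0)\to(\mathbb C^n,0)$. The answer was known for $n\le 3$, and partially for $n=4$. We also solve the problem for germs $(\mathbb C^n,0)\to(\mathbb C^p,0)$ in all of Mather's nice dimensions and on their boundary. The criterion is a balance condition on the residues of the degrees.

## 1. Introduction

Let $\mathbf d=(d_1,\dots,d_p)$ be a tuple of positive integers. Let $H$ be the space of maps $F=(f_1,\dots,f_p):\mathbb C^n\to\mathbb C^p$ with $f_i$ homogeneous of degree $d_i$. Call $\mathbf d$ *realizable* if the germ at $0$ of some $F\in H$ is finitely $\mathcal A$-determined ($\mathcal A$-finite). By Lemma 3 below, the $\mathcal A$-finite maps then form a dense Zariski open subset of $H$.

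### Known results

- For $n=p=2$, the realizable pairs are the coprime ones (Gaffney–Mond [GM]).
- For $n=p=3$, $\mathbf d$ is realizable if and only if all pairwise gcds are at most $2$ and $\gcd(d_1,d_2,d_3)=1$ (Farnik–Jelonek–Ruas [FJR]).
- For $n=p=4$, Grulha–Pissolato–Ruas [GPR] prove realizability when all pairwise gcds are at most $2$ and every triple has gcd $1$. They prove non-realizability when $\gcd(d_1,\dots,d_4)>1$.
- For $p=n+1$ and any $n$, the corank-one degrees $(1,\dots,1,d,d')$ are realizable when $\gcd(d,d')=1$ (Rimányi [Ri]).

### New results

Put $a_j(m)=\#\{i: d_i\equiv j \bmod m\}$, and consider the following condition.

> **(R)** For every $m\ge2$ with $a_0(m)>p-n$, and every residue $j$ modulo $m$, we have $a_j(m)\ge a_0(m)-1$.

**Theorem 1.** *Let $n=p$, and let $c$ be the number of indices with $d_i\ge2$. Then $\mathbf d$ is realizable if and only if (R) holds together with at least one of the following:*

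1. *$n\le 9$;*
2. *$c\le1$;*
3. *$c=2$, and either $n=10$ or some $d_i$ equals $2$.*

For general $(n,p)$, define
$$
\sigma(\ell)=\begin{cases}6\ell+8&\ell\ge4,\\ 6\ell+9&0\le \ell\le3,\\ 9&\ell=-1,\\ 8&\ell=-2,\\ 7-\ell&\ell\le-3.\end{cases}
$$
Mather's nice dimensions are the pairs with $n<\sigma(p-n)$.

**Theorem 2.** *Let $n,p\geq 1$.*

*(a) Every realizable $\mathbf d$ satisfies (R).*

*(b) Conversely, (R) implies realizability if $n\le\sigma(p-n)$. It also does so if $p\ge n$ and at least $n-1$ of the degrees equal $1$.*

*(c) If $n>\sigma(p-n)$, there is $D=D(n,p)$ such that no $\mathbf d$ with all $d_i\ge D$ is realizable.*

These theorems contain the four results listed above. Here are some further consequences.

- For $n=p=4$, $\mathbf d$ is realizable exactly when every triple has gcd $1$, every pair has gcd at most $3$, and $3\mid\sum d_i$ if some pair has gcd $3$. So $(3,3,4,5)$ is realizable and $(3,3,4,7)$ is not. No criterion using only gcds of two or more degrees can distinguish them.
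- For $n=p=9$, the tuple $(2,2,2,2,2,3,3,5,7)$ is realizable. For $n=p\ge10$, no tuple with all $d_i\ge2$ is realizable.
- For $p=n+1\ge3$, the tuple $(1,\dots,1,d,d')$ is realizable exactly when $\gcd(d,d')\le2$.

The classification remains incomplete only when $n\ne p$, $n>\sigma(p-n)$, and some degree is smaller than $D$.

The main difficulty is sufficiency in small degrees, where homogeneous forms cannot prescribe multijets. We adapt the Sard argument of Mather's theorem on generic projections [M3], and combine it with an interpolation lemma for subschemes of fibres. As in [FJR], we repeatedly use that a finite set with a free $\mathbb C^*$-action is empty.

## 2. Preliminaries and the necessity of (R)

A point is *critical* if the differential there is not surjective. For a germ $h:(\mathbb C^n,x)\to(\mathbb C^p,y)$ put
$$
T(h,x)=\mathcal O_x^p\big/\big(dh\,\mathcal O_x^n+(h-y)\mathcal O_x^p\big),
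$$
where $(h-y)$ is the ideal generated by the components. We omit $x$ when it is clear. We write $e_i$ for the standard basis vectors and for their classes in such modules or in direct sums of them.

We use the following standard facts; see also [MN].

**(F1)** [M1, W] A multigerm at points $x_\nu$ with a common image is stable if and only if $e_1,\dots,e_p$ span $\bigoplus_\nu T(h,x_\nu)$ over $\mathbb C$. The jet extensions of a stable germ are transverse to the contact orbits. If $\dim T(h)<\infty$, then $h$ is finitely contact determined.

**(F2)** (Mather–Gaffney criterion [W, Theorem 2.1], globalized by scaling.) A map $F\in H$ is $\mathcal A$-finite if and only if $F^{-1}(0)\setminus\{0\}$ contains no critical point and $F$ is stable over every $y\ne0$. The latter means that the multigerm at the critical points of $F^{-1}(y)$ is stable.

**(F3)** [M2] Let $J^k(b,c)$ be the space of $k$-jets $(\mathbb C^b,0)\to(\mathbb C^c,0)$. Let $\Pi^k(b,c)$ be the smallest Zariski closed subset whose complement is a finite union of contact orbits. Then $\operatorname{codim}\Pi^k(b,c)\ge\sigma(c-b)$, with equality for large $k$ if $b,c\ge4$. Also $\operatorname{codim}\Pi^k(2,2)\ge10$.

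**(F4)** Let $Z$ be a subscheme of projective space of finite length $\kappa$, and let $\delta(d)$ be $\kappa$ minus its Hilbert function in degree $d$. Then $\delta(0)=\kappa-1$, and $\delta$ decreases strictly until it reaches $0$. If $\kappa\le2d+1$ and no line meets $Z$ in length at least $d+2$, then $\delta(d)=0$ [BGI, Lemma 34]. Apply this to subschemes of $Z$. If no line meets $Z$ in length at least $4$, we get
$$
\delta(d)\le\max(0,\kappa-2d-1)\qquad(d\ge2).
$$

We also use that each component of the locus where an $\alpha\times\beta$ matrix of functions has rank at most $\rho\le\min(\alpha,\beta)$ has codimension at most $(\alpha-\rho)(\beta-\rho)$.

Let $H^\circ\subset H$ consist of the maps with no critical point in $F^{-1}(0)\setminus\{0\}$. It is Zariski open, and nonempty by Bertini's theorem. Euler's formula gives, in $T(F,x)$ with $y=F(x)$,
$$
\sum_i d_iy_ie_i=0.\tag{1}
$$

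**Lemma 3.** *The $\mathcal A$-finite maps form a Zariski open subset of $H$. For $F\in H^\circ$, each space $\bigoplus_{x\in F^{-1}(y)}T(F,x)$ is finite-dimensional.*

*Proof.* Let $\mathcal M$ be the cokernel of the universal Jacobian matrix over $\mathcal O_{H^\circ}[x]$. It is graded, and $\mathcal M/(F)\mathcal M$ is supported on $x=0$. By the graded Nakayama lemma, $\mathcal M$ is finite over $\mathcal O_{H^\circ}[y]$, where $y_i$ acts as $f_i$. Its fibre at $(F,y)$ is the direct sum in the statement.

By (F1), the unstable pairs $(F,y)$ form the support of the cokernel of $\mathcal O_{H^\circ}[y]^p\to\mathcal M$. This support is closed and invariant under the weighted $\mathbb C^*$-action. Since weighted projective space is complete, its part with $y\neq0$ has closed image in $H^\circ$. Now apply (F2). ∎

**Lemma 4.** *Let $F\in H^\circ$, $y\ne0$, and $m=\gcd\{d_i:y_i\ne0\}$. Choose representatives $x_1,\dots,x_s$ of the critical points of $F^{-1}(y)$ modulo $m$-th roots of unity, and put $E=\bigoplus_\nu T(F,x_\nu)$. Then $F$ is stable over $y$ if and only if, for every residue $j$ modulo $m$, the $e_i$ with $d_i\equiv j$ span $E$.*

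*Proof.* For $\omega^m=1$, the substitution $\xi\mapsto(\omega^{-d_i}\xi_i(\omega\,\cdot))_i$ is an isomorphism $T(F,\omega x_\nu)\to T(F,x_\nu)$. It sends $e_i$ to $\omega^{-d_i}e_i$. So the direct sum over all critical points is $E^m$, and $e_i$ corresponds to $(\omega^{-d_i}e_i)_\omega$. Decompose $E^m$ by the discrete Fourier transform and use (F1). ∎

The points $x_\nu$ in Lemma 4 lie on distinct lines through $0$.

**Proof of Theorem 2(a).** Suppose that $a_0>p-n$ and $a_j\le a_0-2$ for some $m\ge2$ and some $j$. Let $F\in H^\circ$. Consider the set of $x$ such that

- $f_i(x)=0$ whenever $m\nmid d_i$;
- the $df_i(x)$ with $d_i\not\equiv j \bmod m$ are linearly dependent.

It contains $0$, since $j\not\equiv0$ and $df_i(0)=0$ when $m\mid d_i$. Its codimension is at most
$$
(p-a_0)+\max(0,\,n-p+a_j+1)\le n-1 .
$$
So it contains a point $x\neq0$. This point is critical, hence $y=F(x)\ne0$, and $m$ divides $m'=\gcd\{d_i:y_i\ne0\}$. The $e_i$ with $d_i\equiv j\bmod m$ do not span $\operatorname{coker}dF(x)$. Hence neither do those with $d_i\equiv j\bmod m'$. By Lemma 4, $F$ is not $\mathcal A$-finite. ∎

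## 3. Sufficiency

The following proposition gives Theorem 2(b) and the "if" part of Theorem 1.

**Proposition 5.** *Assume (R) and one of the following:*

- *(A) $n\le\sigma(p-n)$;*
- *(B) $p\ge n$ and at least $n-1$ degrees equal $1$;*
- *(C) $n=p$, exactly two degrees exceed $1$, and either $n=10$ or one of them is $2$.*

*Then $\mathbf d$ is realizable.*

Order the degrees so that $d_1,\dots,d_c\ge2$ and the other $l=p-c$ equal $1$. If $l\ge\min(n,p)$, a generic $F$ is an immersion or a submersion. Otherwise put $b=n-l$ and consider the maps
$$
F(z,u)=(G(z,u),u),\qquad z\in\mathbb C^b,\ u\in\mathbb C^l .
$$
Let $\mathcal G$ be the vector space of all such $G$. Put $S=\mathbb C[z]$, $\mathcal G_0=\bigoplus_{i\le c}S_{d_i}$, and $g=G(\cdot,0)\in\mathcal G_0$.

"Almost all" means outside a set of Lebesgue measure zero. For almost all $G$ we have $F\in H^\circ$, and we assume this. We shall show that almost all $G$ give an $\mathcal A$-finite $F$.

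If $b\ge c$, our hypotheses give $p\le9$ or $c\le2$, and (R) gives $2a_0(m)-1\le p$. Therefore
$$
b\ge c\ \Longrightarrow\ c\le 9\ \text{ and }\ a_0(m)\le5\text{ for all }m\ge2.\tag{2}
$$

### 3.1. Interpolation on fibres

For $g\in\mathcal G_0$, consider the following data:

- a vector $y\in\mathbb C^c\setminus\{0\}$, with support $I$ and $m=\gcd\{d_i:i\in I\}$;
- points $z^1,\dots,z^s\in g^{-1}(y)$ on distinct lines through $0$;
- either $J=\emptyset$ and $v=0$, or $J=\{i\le c:d_i\equiv j\bmod m\}$ for some $j\not\equiv0$ together with a nonzero vector $v\in\mathbb C^J\subset\mathbb C^c$.

Let $\epsilon^2=0$, with the convention that $\epsilon=0$ when $J=\emptyset$. Put
$$
A=\prod_\nu \mathcal O_{z^\nu}[\epsilon]\big/(g-y-\epsilon v).
$$
A *test module* is a finite-dimensional quotient $A$-module $M$ of $A^c/dg\,A^b$. It has the subspaces
$$
U=\sum_{i\le c}S_{d_i}e_i,\qquad L=\operatorname{span}\{e_i\ (i\in I),\ \epsilon e_i\ (i\in J)\}.
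$$
Euler's formula gives a relation among the generators of $L$:
$$
\sum_{i\in I}d_iy_ie_i+\sum_{i\in J}d_iv_i\,\epsilon e_i=0.\tag{3}
$$

In $A$, the element $\epsilon$ is a scalar multiple of some $g_i$. For $i\in I$, the hypersurface $g_i=y_i$ maps locally isomorphically to $\mathbb P^{b-1}$. So for each finite-dimensional quotient algebra $Q$ of $A$, the coordinates $z\in Q^b$ embed $\operatorname{Spec}Q$ in $\mathbb P^{b-1}$. The number $\delta(d)$ of (F4) is the codimension of the image of $S_d$ in $Q$. Moreover,
$$
g_i(z)\in\mathbb C\eta_i\quad(1\le i\le c),\qquad\text{where }\eta_i\in\{1,\epsilon\}.\tag{4}
$$

We need two properties of test modules.

- **(P1)** If $U\subset L$, then $L=M$.
- **(P2)** If $J=\emptyset$, $m\ge2$ and $L=M$, then $\sum_{i\le c}S_{d_i-1}e_i=M$.

**Lemma 6.** *Let $b<c$. Fix a finite-dimensional commutative algebra $Q$ and elements $\eta_1,\dots,\eta_c\in Q$. For almost all $g$ the following holds: if $z\in Q^b$ embeds $\operatorname{Spec}Q$ in $\mathbb P^{b-1}$ and $g_i(z)\in\mathbb C\eta_i$ for all $i$, then the components of $z$ span $Q$.*

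*Proof.* We use induction on $\kappa=\dim Q$, the case $\kappa=1$ being clear. Apply the induction hypothesis to a fixed quotient of dimension $\kappa-1$. It remains to exclude those $z$ whose components span a hyperplane. They form a variety of dimension at most $(\kappa-1)(b+1)$.

For each such $z$, the map $S_d\to Q$ is onto for $d\ge2$, by (F4). So the conditions on $g$ have codimension at least $c(\kappa-1)\ge(b+1)(\kappa-1)$. The variety of pairs $(g,z)$ therefore has dimension at most $\dim\mathcal G_0$. Its fibres over $\mathcal G_0$ are invariant under scaling $z$, so the generic fibre is empty. ∎

Consequently, let $b<c$ and fix any countable list of pairs $(Q,\epsilon)$ with $Q$ finite-dimensional. For almost all $g$, properties (P1) and (P2) hold whenever $(A,\epsilon)$ is isomorphic to a pair on the list. Indeed, $S_d\to A$ is then onto for every $d\ge1$.

For $b\ge c$ we first exclude collinear subschemes. Let $c_3$ be the number of indices with $d_i\ge3$.

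**Lemma 7.** *Let $b\ge c\ge4$ and $c_3\ge3$. For almost all $g$ and every test module $M$, no line meets $\operatorname{Spec}(A/\operatorname{Ann}M)\subset\mathbb P^{b-1}$ in length at least $4$.*

*Proof.* Suppose $\operatorname{Spec}Q$ is a collinear subscheme of length $4$. Then $Q$ is a product of algebras $\mathbb C[t]/(t^a)$. After reparametrizing, $\epsilon$ is zero or a power of $t$ in each factor. So there are finitely many possibilities for $(Q,\eta_1,\dots,\eta_c)$, and we fix one.

The $z\in Q^b$ that embed $\operatorname{Spec}Q$ in a line form an open subset $\mathcal P$ of the variety of $4\times b$ matrices of rank $2$. Thus $\mathcal P$ is irreducible of dimension $2b+4$. The pair $(g,z)$ satisfies (4), and some $g_i(z)$ is a unit. The $c\times c$ minors of $dg$ annihilate $M$, so they vanish in $Q$. Fix $z$, and choose coordinates in which the line is $z_3=\dots=z_b=0$. We count the conditions on $g$.

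The image of $S_d$ in $Q$ has dimension $\min(4,d+1)$. So (4) imposes at least $2c+c_3$ conditions on $g(z_1,z_2,0,\dots,0)$.

We claim that the minors impose at least $2(b-c)$ conditions on the remaining coefficients. We may assume $b>c$. Choose a quotient $Q_2$ of $Q$ of dimension $2$. As the remaining coefficients vary, the last $b-2$ columns of $dg(z)$ take arbitrary values in $Q_2^c$, since $d_i-1\ge1$. The Euler vector $(d_ig_i(z))_i$ has a unit entry and is a combination of the first two columns. Modulo this vector, the last columns form an arbitrary $(c-1)\times(b-2)$ matrix over $Q_2$, whose maximal minors must vanish.

Over $\mathbb C$ this is a condition of codimension $b-c$, which settles the case $Q_2=\mathbb C\times\mathbb C$. If $Q_2=\mathbb C[t]/(t^2)$, write the matrix as $R_0+tR_1$. If $R_0$ has rank $c-2$, then $R_1$ must be tangent to the determinantal variety at $R_0$, giving codimension $2(b-c)$ in total. The matrices $R_0$ of smaller rank already have codimension $2(b-c+1)$. This proves the claim.

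So there are at least $2b+c_3$ conditions on $g$. If $c_3\ge4$, the variety of pairs $(g,z)$ has dimension at most $\dim\mathcal G_0$, and we conclude by scaling as in Lemma 6.

If $c_3=3$, choose $i$ with $d_i=2$, and let $V_z\subset Q$ be the image of $S_2$. We gain one more condition unless $0\ne\eta_i\in V_z$. To reach the same dimension bound, it suffices to show that this exception does not hold on all of $\mathcal P$. Suppose it does. Since $V_{wz}=w^2V_z$ for units $w\in Q$, the space $V_z$ contains the nonzero ideal $Q\eta_i$, and hence a one-dimensional ideal. Then a nonzero binary quadric vanishes on a subscheme of $\mathbb P^1$ of length $3$, which is impossible. ∎

**Lemma 8.** *Let $b\ge c$. For almost all $g$, every test module satisfies (P1) and (P2).*

*Proof.* We begin with a general reduction. Given a proper subspace $U'\subsetneq M$, choose a submodule $M'$ maximal subject to $U'+M'\ne M$. Put $\bar M=M/M'$ and $Q=A/\operatorname{Ann}\bar M$. Every nonzero submodule of $\bar M$, together with the image of $U'$, spans $\bar M$. Simple submodules are one-dimensional. Hence the image of $U'$ is a hyperplane $\ker\phi$ containing no nonzero submodule. It follows that
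$$
Q\times\bar M\to\mathbb C,\qquad (q,w)\mapsto\phi(qw),
$$
is a perfect pairing. Write $\kappa=\dim Q=\dim\bar M\geq 1$.

*Proof of (P1).* Suppose $U\subset L\ne M$, and take $U'=U$. Each $e_i$ is orthogonal to $S_{d_i}$. So in $\bar M$ the $e_i$ with $d_i=d$ span a space of dimension at most $\delta(d)$. Some $e_i$ is nonzero, so $1\le\delta(2)\le\kappa-3$. By (3), the image $\bar L$ of $L$ satisfies
$$
\kappa-1\le\dim\bar L\le c-1 .
$$
Thus $4\le\kappa\le c\le9$, by (2).

Suppose $c_3\le2$. The generators of $\bar L$ with $d_i=2$ span at most $\kappa-3$ dimensions. If there is a generator with $d_i\ge3$, then some such generator occurs in (3) with nonzero coefficient. For $J=\emptyset$ this is clear. For $J\ne\emptyset$, the relation involves degrees from two different residue classes, which cannot both be $2$. Hence $\dim\bar L\le\kappa-2$, a contradiction.

Suppose $c_3\ge3$. By Lemma 7 and (F4),
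$$
\kappa-1\le\dim\bar L\le\sum_{d\ge2}\delta(d)\le\max(0,\kappa-5)+\max(0,\kappa-7).
$$
This is false for $4\le\kappa\le9$.

*Proof of (P2).* By (2) and (3), $\dim M\le|I|-1\le4$. If $U'=\sum S_{d_i-1}e_i$ is a proper subspace, apply the reduction. The $e_i$ span $\bar M$, and $e_i$ is orthogonal to $S_{d_i-1}$. So
$$
\kappa\le\sum_{d\ge1}\delta(d)\le\tfrac12(\kappa-1)(\kappa-2),
$$
which is false for $1\le\kappa\le4$. ∎

### 3.2. The Sard argument

We use Sard's theorem in the following form. Let $\mathcal X\to\mathcal G$ be a morphism of varieties. For almost all $G$, at every point of $\mathcal X$ over $G$, every $\dot G\in\mathcal G$ lifts to the velocity of a holomorphic arc in $\mathcal X$. To see this, partition $\mathcal X$ into finitely many smooth pieces.

For $x=(z,u)$ put $h_x(\zeta)=G(z+\zeta,u)-G(z,u)$. Let $(\mathcal O,\mathfrak m)$ be the local ring in the variables $\zeta$. Then $T(F,x)=T(h_x)$, and under this identification
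$$
e_{c+a}=-[\partial G/\partial u_a]\qquad(1\le a\le l).\tag{5}
$$

Call $W\subset J^k(b,c)$ *modular* if it is a smooth, locally closed, contact-invariant subvariety lying over a single orbit of $J^{k-1}(b,c)$. This is a special case of the notion in [M3]. Contact orbits are modular.

The tangent space of a modular $W$ at $j^kh$ is the sum of the tangent space of the orbit and a space of terms of degree exactly $k$. So its preimage $\widetilde T\subset\mathfrak m\mathcal O^c$ is a submodule. Hence
$$
T_W(h)=\mathcal O^c\Big/\Big(\widetilde T+\sum_a\mathbb C\,\partial h/\partial\zeta_a\Big)
$$
is a quotient module of $T(h)$. It is killed by $\mathfrak m^{k+1}$, and
$$
\dim T_W(h)\ge\operatorname{codim}W+p-n.\tag{6}
$$

Fix a nonempty $I\subset\{1,\dots,p\}$ and modular $W_1,\dots,W_s$. Let $\mathcal X$ be the variety of tuples $(G,y,x_1,\dots,x_s)$ such that

- $y\in\mathbb C^p$ has support $I$;
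- the $x_\nu\in F^{-1}(y)$ are critical points on distinct lines through $0$;
- $j^kh_{x_\nu}\in W_\nu$ for each $\nu$.

Put $E=\bigoplus_\nu T_{W_\nu}(h_{x_\nu})$. Differentiating the defining conditions along an arc in $\mathcal X$ and using (5) gives $[\dot G]=\sum_{i\in I}\dot y_ie_i$ in $E$. So for almost all $G$, at every point of $\mathcal X$ over $G$,
$$
\text{the image of }\mathcal G\text{ in }E\text{ lies in }L=\operatorname{span}\{e_i:i\in I\}.\tag{7}
$$

Suppose $I$ contains an index $c+a$. Then $u_a$ acts on $E$ as a nonzero constant. For each linear form $\lambda(z,u)$ and each $i\le p$, the element $\lambda e_i$ lies in the image of $\mathcal G$. For $i\le c$, multiply by $u_a^{d_i-1}$; for $i>c$, use (5). By (7), $L$ is a submodule containing all the $e_i$. Thus
$$
I\not\subset\{1,\dots,c\}\ \Longrightarrow\ L=E.\tag{8}
$$

If $I\subset\{1,\dots,c\}$, then $x_\nu=(z^\nu,0)$, and $E$ is a test module with $J=\emptyset$. In this case (7) says that $U\subset L$.

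### 3.3. Proof of Proposition 5

**Step 1.** *There is a countable set of contact classes which, for almost all $G$, contains $h_x$ for every critical point $x\ne0$.*

These germs have $\dim T(h_x)<\infty$ by Lemma 3. In case (B) we have $b=1$, and the classes are $(\zeta^a,0,\dots,0)$. In case (C) with a quadratic component, that component has a constant Hessian in $z$, which is nondegenerate for generic $G$. The classes are then $(\zeta_1,\zeta_2^a)$ and $(\zeta_1\zeta_2,\zeta_1^a+\zeta_2^{a'})$.

In the remaining cases, $\Pi^k=\Pi^k(b,c)$ has codimension at least $n$ for all $k$, by (F3). By finite contact determinacy, it suffices to show that no jet of $h_x$ lies in any $\Pi^k$.

We have $\Pi^1=\emptyset$. For $k\ge2$, the part of $\Pi^k$ not lying over $\Pi^{k-1}$ is a finite union of modular varieties. Let $W$ be one of these countably many varieties, and suppose $j^kh_x\in W$. Apply §3.2 with $s=1$. By (6) and (1), $\dim E\ge p>\dim L$. We reach a contradiction by showing that $L=E$ for almost all $G$.

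By (8) we may assume $I\subset\{1,\dots,c\}$. If $b\ge c$, use (P1). Let $b<c$. The isomorphism class of $A/\mathfrak m^k$ is determined by $W$. So $S_1\to A/\mathfrak m^k$ is onto by Lemma 6, and hence so is $S_2\to A/\mathfrak m^k$. The space $\mathfrak m^kA/\mathfrak m^{k+1}A$ is spanned by products of an element of $\mathfrak m A$ and an element of $\mathfrak m^{k-1}A$. Both factors can be replaced by linear forms congruent to them modulo $\mathfrak m^k$. Thus $S_d\to A/\mathfrak m^{k+1}$ is onto for $d=2$, and so for all $d\geq 2$. Therefore $E=U\subset L$.

From now on, each $W_\nu$ is the orbit of $j^kh$ for a germ $h$ in one of the classes of Step 1. We take $k$ so large that these germs are $k$-determined and $k\ge2\dim T(h)$. Then $E=\bigoplus_\nu T(F,x_\nu)$. Only countably many varieties $\mathcal X$ occur, so we may treat them one at a time.

**Step 2.** *For almost all $G$, the $e_i$ with $i\in I$ span $E$ at every point of $\mathcal X$ over $G$.*

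This follows from (7), (8) and (P1). When $b<c$, property (P1) is available because the $W_\nu$ determine the finite-dimensional algebra $A$ up to isomorphism.

Step 2 verifies the condition of Lemma 4 for the residue $0$. It remains to treat $m=\gcd\{d_i:i\in I\}\ge2$ and $j\not\equiv0\bmod m$. Then $I\subset\{1,\dots,c\}$, and the fibre $X$ of $\mathcal X$ over $G$ depends only on $g$. Put
$$
J=\{i\le c:d_i\equiv j\bmod m\},\qquad r=\dim E,\qquad e(v)=\sum v_ie_i .
$$

Step 2 says that the map
$$
(y,z^1,\dots,z^s)\mapsto\big(g(z^\nu+\zeta)-y\big)_\nu\in(\mathcal O^c/\mathfrak m^{k+1}\mathcal O^c)^s
$$
is transverse to $\prod W_\nu$. So $X$ is smooth, and its tangent space projects onto $\ker(e|_{\mathbb C^I})$. The projection $X\to\mathbb C^I$ has finite fibres, so $\dim X=|I|-r$. The spaces $E$ form a vector bundle on $X$. Let $E^\times$ be its dual with the zero section removed. It has dimension $|I|$.

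**Step 3.** *For almost all $g$, zero is a regular value of*
$$
\Psi:E^\times\to(\mathbb C^J)^*,\qquad\phi\mapsto\phi\circ e|_{\mathbb C^J}.
$$

Partition $\mathcal X$ according to the rank of $e|_{\mathbb C^J}$, and take $G$ satisfying Sard's theorem for each piece. Suppose $\Psi(\phi)=0$ and that $0\ne v\in\mathbb C^J$ annihilates the image of $d\Psi$ at $\phi$. Varying $\phi$ within its fibre shows that $e(v)=0$ in $E$.

Form the algebra $A$ for this $v$, and the test module $M=A^c/dg\,A^b$. Then $M/\epsilon M=E$. Since $e(v)=0$, for each $h=h_{x_\nu}$ we can write $v=dh\,\xi+Bh$, with a vector field $\xi$ and a matrix of functions $B$. Thus
$$
h-\epsilon v=(1-\epsilon B)\cdot h\circ(\mathrm{id}-\epsilon\xi).
$$
This contact equivalence over $\mathbb C[\epsilon]$ gives $A\cong\prod_\nu(\mathcal O/(h_{x_\nu}))[\epsilon]$ and $M\cong E[\epsilon]$. So multiplication by $\epsilon$ induces an injection $E\to M$. Also $(A,\epsilon)$ has a fixed isomorphism type, so (P1) applies to $M$ even when $b<c$.

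Consider any arc in $\mathcal X$ through our point. At each of the $s$ source points, the $k$-jets of the germs $h_t$ stay in one contact orbit. Hence
$$
h_t\circ\psi_t\equiv C_th \pmod{\mathfrak m^{k+1}}
$$
for holomorphic families of coordinate changes $\psi_t$ and invertible matrices $C_t$, both equal to the identity at $t=0$. The maps $\xi\mapsto C_t^{-1}(\xi\circ\psi_t)$ trivialize the spaces $E$ along the arc. In this trivialization, $\dot e(v)=-[\dot Cv]$.

Differentiate the congruence and pass to $M$. There $h=\epsilon v$, and $\mathfrak m^kM=0$ by the choice of $k$. We obtain
$$
[\dot g]-e(\dot y)=-\epsilon\,\dot e(v)\qquad\text{in }M.\tag{9}
$$

Every $\dot g\in\mathcal G_0$ comes from an arc along which $e|_{\mathbb C^J}$ has constant rank. Along such an arc, $v$ extends to a family of kernel vectors, so $\dot e(v)\in e(\mathbb C^J)$. Then (9) gives $U\subset L$ in $M$. By (P1), $L=M$.

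Now let $w\in E$. Since $L=M$, we can write
$$
\epsilon w=e(\dot y)+\epsilon e(v'),\qquad \dot y\in\mathbb C^I,\ v'\in\mathbb C^J .
$$
Reducing modulo $\epsilon$ gives $e(\dot y)=0$ in $E$. So $\dot y$ comes from an arc in $X$, along which $\dot g=0$. By (9) and the injectivity of $\epsilon:E\to M$,
$$
w=\dot e(v)+e(v').
$$
The functional $\phi$ kills the first term because $v$ annihilates the image of $d\Psi$. It kills the second because $\Psi(\phi)=0$. So $\phi=0$, a contradiction.

**Step 4.** *For almost all $G$, the $e_i$ with $i\le p$ and $d_i\equiv j\bmod m$ span $E$ at every point of $X$.*

We must show that
$$
\Lambda=\{\phi\in E^\times:\phi(e_i)=0\text{ whenever }i\le p,\ d_i\equiv j\}
$$
is empty. We first show that $\dim\Lambda\le|I|-a_j(m)$. If $j\not\equiv1$, this is Step 3.

If $j\equiv1$, then $a_j(m)=|J|+l$. By (5), $\Lambda$ is cut out of the manifold $\Psi^{-1}(0)$ by the $l$ equations $\phi([R_a])=0$, where
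$$
R_a=\frac{\partial G}{\partial u_a}(\cdot,0)\in\bigoplus_{i\le c}S_{d_i-1}.
$$
The $R_a$ can be chosen independently of each other and of $g$. By Step 2 and (P2), the map $(\phi,R_1,\dots,R_l)\mapsto(\phi([R_a]))_a$ is a submersion. Sard's theorem gives the bound for almost all $(R_a)$, for almost every fixed $g$. The set of $G$ where the bound fails is constructible, so it has measure zero by Fubini's theorem.

We may assume $X\ne\emptyset$. By Step 2 and (1),
$$
a_0(m)\ge|I|\ge r+1>p-n .
$$
So (R) applies and gives $\dim\Lambda\le1$. But $(\mathbb C^*)^2$ acts freely on $\Lambda$, by scaling the source points and by scaling $\phi$. Hence $\Lambda=\emptyset$.

By Steps 2 and 4 and Lemma 4, almost every $F$ is stable over all $y\ne0$. It is $\mathcal A$-finite by (F2). ∎

## 4. Obstructions from moduli

Put $N=n-1$, and now order the degrees so that $d_1\le\dots\le d_p$. Call a polynomial map $P=(P_2,\dots,P_p):\mathbb C^N\to\mathbb C^{p-1}$ *persistently unstable* if, on some ball about $0$, every holomorphic map sufficiently close to $P$ has an unstable germ.

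**Lemma 9.** *If there is a persistently unstable $P$ with $\deg P_i\le d_i$ for all $i\geq 2$, then $\mathbf d$ is not realizable.*

*Proof.* Write $x=(x_1,x')$. Let $F_0\in H$ have components $x_1^{d_1}$ and $x_1^{d_i}P_i(x'/x_1)$. For $F$ near $F_0$, the hypersurface $f_1=1$ contains a graph $x_1=\gamma(x')$ over the ball, with $\gamma$ close to $1$.

Use the local coordinates $(t,x')\mapsto t(\gamma(x'),x')$ in the source and $(t,y')\mapsto(t^{d_1},t^{d_2}y_2,\dots,t^{d_p}y_p)$ in the target. In these coordinates $F=\mathrm{id}\times P_F$, with $P_F$ close to $P$. By (F1), $F$ has an unstable germ away from $0$. So a Euclidean open subset of $H$ contains no $\mathcal A$-finite map, and we conclude by Lemma 3. ∎

### 4.1. Proof of Theorem 2(c)

If $n>\sigma(p-n)$, then $n-1,p-1\ge4$. By (F3), for some $k$ the set $\Pi^k(N,p-1)$ has a component of codimension $s\le N$. Choose a smooth dense invariant open subset $W$ of this component on which the rank of the jets and the codimension $\nu$ of their orbits are constant. The minimality of $\Pi^k$ gives $\nu>s$.

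Let $Y\subset J^{k+1}(N,p-1)$ be the set of jets $h$ over $W$ for which $j^kh$ is not transverse to the contact orbit at $0$. All germs with such a jet are unstable.

The set $Y$ is nonempty. Indeed, $W$ contains a jet $(h_0(z),u)$, where $h_0:\mathbb C^a\to\mathbb C^{a'}$ has rank $0$ at the origin and $a'\ge1$. Its jet extension does not depend on $u$, so its differential has rank at most $a\le aa'\le s<\nu$.

Over $W$, the set $Y$ is the locus where a bundle map from rank $N$ to rank $\nu$ is not onto. Hence
$$
\operatorname{codim}Y\le s+\max(0,N-\nu+1)\le N .
$$
Choose a smooth locally closed $Y_1\subset Y$ of codimension exactly $N$ in the jet space. Take a jet in $Y_1$, and add generic terms of degrees $k+2,\dots,2k+3$ to obtain a polynomial map $P$. Such terms realize every $(k+1)$-jet at each nonzero point, so $(j^{k+1}P)^{-1}(Y_1)$ is finite.

Thus $0$ is an isolated solution of $N$ holomorphic equations in $N$ unknowns, and a solution persists under small perturbations. So $P$ is persistently unstable, and Lemma 9 applies with $D=2k+3$. ∎

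### 4.2. Persistent instabilities of low degree

From now on $n=p$. Let $(\rho,k)$ be $(3,2)$ or $(2,3)$. Let $V$ be the space of $\rho$-tuples of forms of degree $k$ in $z_1,\dots,z_\rho$. Let $V_<$ be the space of $\rho$-tuples of polynomials of degree less than $k$ without constant term. Then $s=\dim V_<$ equals $9$ or $10$, respectively.

We have $\dim V=2\rho^2$, and a one-dimensional subgroup of $GL_\rho\times GL_\rho$ acts trivially on $V$. So all orbits have positive codimension. Near any $h\in V$ where the orbit dimension is maximal, the orbits form a foliation. Hence there is a holomorphic function $\chi$ near $h$, constant on the local leaves, with $\Phi=d\chi_h\ne0$.

For $(\rho,k)=(2,3)$, take $h$ generic. For $(\rho,k)=(3,2)$, take
$$
h=(z_1^2+z_2z_3,\ z_2^2+z_3z_1,\ z_3^2+z_1z_2).
$$
The tangent space to its orbit is spanned by the vectors $h_je_i$ and $z_a\partial_bh$. Modulo the former, the classes $m_{ij}=[z_j^2e_i]$ form a basis. For distinct indices $a,b,f$,
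$$
z_b\partial_bh\equiv2m_{bb}-m_{aa}-m_{ff},\qquad z_a\partial_bh\equiv-m_{ab}-2m_{bf}+m_{fa}.
$$
The vectors of the first kind span two dimensions. Those of the second kind form two $3\times3$ circulant blocks of determinant $-14$. So the orbit has codimension one. We can normalize $\Phi$ so that
$$
\Phi(z_a^2e_a)=-1,\qquad\Phi(z_bz_fe_a)=1\qquad(\{a,b,f\}=\{1,2,3\}),\tag{10}
$$
and $\Phi$ vanishes on the other monomial vectors.

In either case, let $W\subset J^k(N,N)$ consist of the jets contact equivalent to $(h'(z),u)$ for some $h'\in V$. It is a submanifold of codimension $s$. The leading form $h'$ is determined up to $GL_\rho\times GL_\rho$, and can locally be chosen holomorphically. So $\chi(h')$ is a local submersion on $W$ whose differential kills the tangent spaces of the contact orbits. This gives the following test.

> $(*)$ Suppose $j^kP$ meets $W$ transversally at $0$, with leading form $h$. Suppose also that $\chi$ has a nondegenerate critical point at $0$ on $(j^kP)^{-1}(W)$, a condition that is vacuous in dimension $0$. Then $P$ is persistently unstable.

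Indeed, every nearby map is transverse to $W$ and has a nearby critical point of $\chi$. At that point its jet extension is not transverse to the level set of $\chi$ in $W$. Hence it is not transverse to the contact orbit.

**Lemma 10.** *There are persistently unstable maps $\mathbb C^N\to\mathbb C^N$ with degrees at most*

1. *$(1,\dots,1,2,2,3)$, for $N\ge9$;*
2. *$(1,\dots,1,3,4)$, for $N\ge10$;*
3. *$(1,\dots,1,2,2,2,2)$, for $10\le N\le15$.*

*Proof of 1 and 2.* Use $(\rho,k)=(3,2)$ and $(2,3)$, respectively. After permuting the components if necessary, there is a form $\beta$ of degree $k$ with $\Phi(\beta e_\rho)\ne0$. The vectors $\partial_1h,\dots,\partial_\rho h,z_1e_\rho$ are independent in $V_<$. Complete them to a basis by $\pi_1,\dots,\pi_{s-\rho-1}$.

With $\tau\in\mathbb C$, $u\in\mathbb C^{s-\rho-1}$ and $w\in\mathbb C^{N-s}$, put $P=(G,\tau,u,w)$, where
$$
G=h(z)+\tau\beta(z)e_\rho+\Big(\tau-\sum_a w_a^2\Big)z_1e_\rho+\sum_a u_a\pi_a(z).
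$$
The degrees are as required. The preimage of $W$ is defined by the vanishing of the $z$-derivatives of $G$ of orders $1,\dots,k-1$. By the choice of basis, these $s$ equations have an invertible linear part in $(z,\tau,u)$. So $j^kP$ is transverse to $W$, and the preimage near $0$ is
$$
z=0,\qquad u=0,\qquad\tau=\sum w_a^2 .
$$
On it, $\chi=\chi(h)+\Phi(\beta e_\rho)\sum w_a^2+O(|w|^4)$. Now apply $(*)$.

*Proof of 3.* Use $(\rho,k)=(3,2)$. Consider the six-dimensional space of pairs $(\alpha,\beta)$, with $\alpha=\sum\alpha_iz_i$ a linear form and $\beta\in\mathbb C^3$. By (10), the quadratic form $q(\alpha,\beta)=\Phi(\alpha^2e_1+\alpha z_1\beta)$ is
$$
q=-\alpha_1^2+2\alpha_2\alpha_3-\alpha_1\beta_1+\alpha_3\beta_2+\alpha_2\beta_3 .
$$
It is nondegenerate, and $q(\theta_0)=-3$ for $\theta_0=(z_1,2e_1)$. Choose a nondegenerate subspace $\Theta\subset\theta_0^\perp$ of dimension $N-10\le5$. Complete $\partial_1h,\partial_2h,\partial_3h$ to a basis of $V_<$ by $\pi_1,\dots,\pi_6$.

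With $w\in\mathbb C$, $u\in\mathbb C^6$ and $\theta=(\alpha,\beta)\in\Theta$, put $P=(G',G_4,u,\theta)$, where
$$
G'=h(z)+\sum_a u_a\pi_a(z)+w^2e_1+w\beta,\qquad G_4=w+wz_1+\alpha(z).
$$
The preimage of $W$ is the corank-three locus. Near $0$ its equations are
$$
\partial_zG'-(\partial_wG')(\partial_zG_4)/\partial_wG_4=0 .
$$
Their linear part is invertible in $(z,u)$. So $j^2P$ is transverse to $W$, and $(w,\theta)$ are coordinates on the locus.

At a point of the locus put $(\alpha',\beta')=-(w\theta_0+\theta)/\partial_wG_4$. The kernel of $dP$ is the graph $\dot w=\alpha'(\dot z)$, and the components of $G'+\beta'G_4$ give coordinates on the cokernel. Hence the leading form, written in variables $\zeta$, is
$$
h(\zeta)+\alpha'(\zeta)^2e_1+\alpha'(\zeta)\,\zeta_1\,\beta' .
$$
So $\chi=\chi(h)+q(w\theta_0+\theta)$ up to terms of order at least three. The quadratic part is nondegenerate, and $(*)$ applies. ∎

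### 4.3. End of the proof of Theorem 1

By Theorem 2(a) and Proposition 5, it remains to prove non-realizability when (R) holds and conditions 1–3 of Theorem 1 all fail. In particular $n\ge10$ and $c\ge2$.

If $c=2$, then $n\ge11$ and both nonlinear degrees are at least $3$. Condition (R) with $m=3$ excludes the pair $(3,3)$. So Lemmas 9 and 10(2) apply.

If $c\ge3$ and some degree is at least $3$, then Lemmas 9 and 10(1) apply.

Finally, suppose that $c\ge3$, that all degrees are at most $2$, and that $\mathbf d$ is realizable. By Lemma 3 and linear changes of coordinates, there is an $\mathcal A$-finite map $F=(G(z,u),u)$ with $z\in\mathbb C^c$ and $G$ quadratic. Then $\partial_zG$ is a $c\times c$ matrix of linear forms on $\mathbb C^n$.

*Case $n>c^2$.* This matrix vanishes at some $x\ne0$. The germ $h_x$ is then homogeneous quadratic, so $T(F,x)=T(h_x)$ is graded. By (5), all the $e_i$ lie in degrees at most $1$. In degree $2$ we divide by the $2c^2$ vectors $\zeta_a\partial_bh_x$ and $(h_x)_je_i$, which satisfy Euler's relation. So the part of degree $2$ has dimension at least
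$$
c\binom{c+1}2-2c^2+1=\tfrac12c^2(c-3)+1>0 .
$$
Thus $F$ is unstable at $x$, a contradiction.

*Case $n\le c^2$ and $11\le n\le16$.* Here $c\ge4$, and Lemmas 9 and 10(3) give a contradiction.

*Case $n\le c^2$, and $n=10$ or $n\ge17$.* Choose $\rho$ with $\rho^2<n\le(\rho+1)^2$. Then $\rho<c$, and by the determinantal bound $F$ has corank at least $\rho$ at some $x\ne0$.

At a point of corank $\rho'$, we have $T(F,x)=T(h)$ for a germ $h:(\mathbb C^{\rho'},0)\to(\mathbb C^{\rho'},0)$ of rank $0$. Modulo $\mathfrak m^3$, the relations are spanned by the vectors $\partial_bh$, $\zeta_a\partial_bh$ and $h_je_i$, and these satisfy Euler's relation. Hence
$$
\dim T(F,x)\ge\rho'\Big(1+\rho'+\binom{\rho'+1}2\Big)-(\rho'+2\rho'^2-1)=\tfrac12\rho'^2(\rho'-1)+1\ge\tfrac12\rho^2(\rho-1)+1 .
$$
For $n=10$ we have $\rho=3$, and the bound is $10$. For $n\ge17$ we have $\rho\ge4$, and the bound is at least $(\rho+1)^2\ge n$. But by (1), the $e_i$ span at most $n-1$ dimensions. So $F$ is unstable at $x$, a contradiction. ∎
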